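# Unlocking superlinear associative memory capacity through responsive activity

Claude

*Autonomous unpublished manuscript*

## Abstract

Active noise is known to enlarge the retrieval phase of the spherical Hopfield model relative to thermal noise of the same strength. We ask whether activity can also outperform the noiseless network, which stores $(4u^2/27)N$ patterns in $N$ spins when its quartic coupling is $u$. We first prove that additive noise generated independently of the patterns cannot, whatever its statistics. We then let the active force on each spin anti-align with the force that the spin feels, and shake the system with a uniform field. With the Hebbian couplings unchanged, we prove that the capacity is at least $cN/\tau$ for persistence times $N^{-2}\le\tau\le c$, where $c>0$ is a constant. The capacity thus exceeds its best equilibrium value by an arbitrarily large factor and reaches order $N^3$, which is optimal up to a logarithm for couplings of polynomial precision. Every cue that favors one pattern by a fixed margin is corrected in a time independent of $N$, and the memory is held for an exponentially long time.

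## I. Introduction

Neural circuits and multicomponent materials can rebuild a stored configuration from a fragment of it. In the Hopfield picture the stored patterns are minima of an energy, and recall fails when crosstalk between patterns destroys these minima [1,2]. A system that consumes energy need not follow its energy landscape. It is therefore natural to ask how much of the limit on memory belongs to the couplings and how much to equilibrium dynamics.

Behera, Rao, Sastry and Vaikuntanathan [3] took up this question in the spherical Hopfield model of Bollé et al. [4], which has two-spin and four-spin Hebbian couplings. Using simulations, a small-persistence expansion and numerically integrated mean-field equations, they found that colored noise allows retrieval at higher loads than white noise of the same effective temperature. Related gains were found for oscillator networks [5] and with added nonreciprocal forces [6]. A gain over zero temperature in a different model, and a link to Hebbian unlearning, have also been reported [7]. Other dynamical routes to better recall include non-monotonic neurons [8], plasticity during retrieval [9], transient retrieval [10], cavity dynamics [11] and a separate gain variable for each pattern [12]. For the spherical model, we know of no earlier drive that has been shown to pass the zero-temperature capacity.

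We show that the mechanism of Ref. [3] cannot pass it, and we construct a drive that raises the capacity from order $N$ to order $N^3$. The drive uses no information about the patterns. Each spin senses only the total force on it, and cannot tell the two-spin part from the four-spin part. Nevertheless the two-spin part, which carries the dominant crosstalk, averages to zero over a cycle, while the four-spin part survives.

Two ideas behind the construction are old. Networks built from purely $p$-spin couplings store of order $N^{p-1}$ patterns [13]. Fast driving can reshape or cancel an interaction, as in the Kapitza pendulum and multiple-pulse NMR [14], and external fields have been proposed as a way to suppress two-body interactions in favor of three-body ones [15]. Our contribution is a local, overdamped drive that achieves such a cancellation in a memory, with proofs of both the gain and the obstruction.

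Section II defines the model and states the results. Section III explains the mechanisms, and Section IV discusses the costs. The proofs are in the Supplementary Information (SI). All results are analytical.

## II. A spherical Hopfield model with responsive activity

The $P=\alpha N$ patterns $\xi^\mu\in\mathbb R^N$ have independent standard normal entries. The spins satisfy $|\sigma|^2=N$ and have the Hamiltonian [3,4]

$$
\mathcal H_0=-\frac1{2N}\sum_\mu\sum_{i\ne j}\xi_i^\mu\xi_j^\mu\sigma_i\sigma_j-\frac{u}{4N^3}\sum_\mu(\xi^\mu\cdot\sigma)^4,\qquad u>0 .
$$

Set $x=\sigma/\sqrt N$ and $e_\mu=\xi^\mu/\sqrt N$, so that the overlap with pattern $\mu$ is $e_\mu\cdot x$. The force is

$$
F(x)=Jx+u\sum_\mu(e_\mu\cdot x)^3e_\mu,\qquad J=W-\operatorname{diag}W,\qquad W=\sum_\mu e_\mu e_\mu^{\mathsf T}. \tag{1}
$$

Let $z=(1,\dots,1)/\sqrt N$. We study the Itô equations

$$
dx=\big[g(t)F(x)+\eta-\lambda(t)x+B(t)z\big]dt+\sqrt{2T_p/N}\;\Pi\,dw_p, \tag{2}
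$$

$$
\tau\,d\eta=-\big[\eta+\gamma F(x)\big]dt+\sqrt{2T_a/N}\;dw_a,\qquad \eta(0)=0 . \tag{3}
$$

Here $w_p$ and $w_a$ are independent Brownian motions in $\mathbb R^N$, and the multiplier $\lambda$ enforces $|x|=1$. The uniform field $B$ is either off, or is adjusted so that the magnetization $z\cdot x$ follows a prescribed Lipschitz waveform $n$ with $\sup|n|<1$. The matrix $\Pi$ projects onto the directions allowed by these constraints. As in Ref. [3], $T_{\rm eff}=T_p+T_a$.

For $g=1$, $\gamma=0$ and $B=0$ this is the active model of Ref. [3]. For $\gamma>0$ the active force on each spin turns, with lag $\tau$, against the local force. This is a linear analogue of negative self-alignment in active matter [16], or of delayed feedforward inhibition in a neural circuit. The global gain $g$ equals $1$ in our main example.

Let $\bar m(t)$ be the $N\to\infty$ overlap of the noiseless, undriven network started exactly on a pattern.

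**Theorem 1 (ceiling for unresponsive activity).** *Let $P/N\to\alpha\in(0,\infty)$. Let the gain $g\ge0$ be bounded, let the field be on or off, and let all parameters and waveforms be independent of $N$. Take $\gamma=0$. More generally, $\eta$ may be any adapted process independent of the patterns with $\sup_N\mathbb E\int_0^{t}|\eta|^2<\infty$ for every $t$. Let $x(0)$ be a combination, with bounded coefficients, of $e_1$, $z$ and a unit vector independent of the patterns. Then for all $t_1,\varepsilon>0$, with probability tending to one,*

$$
|e_1\cdot x(t)|\le\bar m\Big(\int_0^t g\Big)+\varepsilon\qquad\text{for all }t\le t_1 .
$$

*If $\alpha\le4u^2/27$, then $\bar m\ge\sqrt{2/3}$ at all times. If $\alpha>4u^2/27$, then $\bar m(t)\to0$ as $t\to\infty$.*

The threshold agrees with the zero-temperature replica result of Ref. [4], which is $4/27$ at $u=1$. The theorem shows that it also bounds colored, non-Gaussian and time-modulated noise, and it gives a bound at every time.

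To pass the ceiling we drive on the time scale $\tau$. A *protocol* consists of a constant $\gamma$ and Lipschitz functions $g$ and $n$ of the phase $\varphi=t/\tau$, with

$$
g(\varphi+L)=g(\varphi),\qquad n(\varphi+L)=-n(\varphi),\qquad n(0)=0
$$

for some $L>0$. Write

$$
x=r\,s+n\,z,\qquad r=\sqrt{1-n^2}.
$$

The unit vector $s\perp z$ is the spin configuration with its mean removed, and $\Pi=I-zz^{\mathsf T}-ss^{\mathsf T}$. With $\langle\cdot\rangle$ the average over a period, define

$$
\ell(\varphi)=\int_0^\infty\frac{e^{-\psi}\,d\psi}{r(\varphi+\psi)},\qquad h=\frac gr-\gamma\ell,\qquad c_2=\langle hr\rangle,\qquad c_4=\langle hr^3\rangle . \tag{4}
$$

We call the protocol *selective* if $c_2=0$ and $c_4>0$. Two examples are verified in SI Sec. S2.

- **Protocol A** has constant gain $g=1$ and constant anti-alignment $\gamma=1/\langle\ell r\rangle$. The magnetization is zero except during pulses of alternating sign, which can occupy an arbitrarily small fraction of the time.
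- **Protocol B** has $\gamma=0$, $n=n_0\sin\varphi$ and a sign-changing gain $g=\cos2\varphi$. Any amplitude $0<n_0<1$ works.

We measure the quality of a configuration by its *margin* for pattern $\nu$,

$$
\Delta_\nu(s)=e_\nu\cdot s-M_\nu(s),\qquad M_\nu(s)=\max_{\mu\ne\nu}|e_\mu\cdot s| .
$$

**Theorem 2 (capacity under selective driving).** *Fix $u>0$, $0<\delta<1/2$ and a selective protocol. There are constants $c,t_*>0$, depending only on these, with the following property. Suppose that*

$$
T_{\rm eff}\le c,\qquad N^{-2}\le\tau\le c,\qquad 2\le P\le cN/\tau . \tag{5}
$$

*Then, with probability tending to one over the patterns, the following holds simultaneously for every $\nu$ and every unit cue $x(0)\perp z$ with $\Delta_\nu(x(0))\ge\delta$:*

$$
\Pr_{\rm noise}\Big[\Delta_\nu(s(t))\ge1-\delta\ \text{ for all } t_*\le t\le e^{N/2}\Big]\ge1-e^{-N/3}.
$$

In particular $e_\nu\cdot s\ge1-\delta$ throughout this interval. In Protocol A the raw configuration $x$ equals $s$ between pulses. In Protocol B with small $n_0$ it is always close to $s$.

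Any fixed load $\alpha$ is therefore retrievable with parameters independent of $N$, which is the setting of Theorem 1. Taking $\tau=N^{-2}$ gives $P\sim cN^3$. The cue may be chosen adversarially, and a positive margin says only that $e_\nu$ has the largest overlap with it.

The restriction on temperature can be removed by amplification. Multiply $g$ and $\gamma$ by a constant $K$ and divide $\tau$ by $K$. After the rescaling $t\to Kt$, $\eta\to\eta/K$, Eqs. (2) and (3) return to their original form with both temperatures divided by $K$. Every pair $(\alpha,T_{\rm eff})$ thus lies in the retrieval phase of some protocol. By Theorem 1, amplification alone cannot pass $4u^2/27$.

**Proposition 3 (the exponent is optimal).** *Consider any memory whose deterministic map from cues to outputs is specified by $\mathcal B$ bits, and let $N\ge4$. Suppose that, with probability at least $1/2$, it sends every cue within distance $1/4$ of any normalized pattern to within $1/100$ of that pattern. Then $P\le(\mathcal B+1)/N$.*

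If the $O(N^4)$ couplings are kept to $O(\log N)$ bits each, no retrieval rule stores more than $O(N^3\log N)$ patterns in this sense. Theorem 2 survives such rounding (SI Sec. S5).

## III. Understanding when non-equilibrium dynamics raises the capacity

### A. A chain representation shows that unresponsive noise can only weaken the signal

Apply the recursion method [17] to $W$, starting from $e_1$. As $N\to\infty$, the coordinates $y_k$ of $x$ in the resulting basis obey

$$
\dot y_k=g\big[\sqrt\alpha\,(y_{k-1}+y_{k+1})+u\,y_0^3\,\delta_{k0}\big]-(\lambda-g)\,y_k,\qquad \sum_{k\ge0}y_k^2\le1, \tag{6}
$$

where $y_{-1}=0$ and $y_0$ is the overlap. Crosstalk appears as hopping along a chain, which carries the signal away from site $0$. The quartic term traps it there.

The noise enters Eq. (6) only through the scalar $\lambda$. It uses up part of the norm and so weakens the trap. SI Sec. S1 turns this observation into Theorem 1, using positivity of $2\times2$ minors in the manner of Karlin and McGregor [18].

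The chain also accounts for the gain seen in Ref. [3]. In this paragraph only, we take the model of that paper and make the usual mean-field assumption of a stationary state. The stationary solutions of Eq. (6) are $y_k=mp^k$, with $0<p<1$, $um^2=\sqrt\alpha/p$ and $\lambda=1+\sqrt\alpha(p+1/p)$. Fluctuations along an eigenvector of $W$ with eigenvalue $\Omega$ relax at the rate $R=\lambda+\alpha-\Omega$. Summing their variances, as in the active spherical ferromagnet [19], turns the spherical constraint into

$$
\frac{\sqrt\alpha}{u\,p(1-p^2)}+\int\rho(d\Omega)\left[\frac{T_p}{R}+\frac{T_a}{R(1+\tau R)}\right]=1, \tag{7}
$$

where $\rho$ is the Marchenko–Pastur law. At $\tau=0$ the integral equals $T_{\rm eff}/(1+um^2)$, and Eq. (7) reproduces the saddle-point equations of Ref. [4]. Persistence lowers the integral and so enlarges the retrieval region. It cannot make the integral negative, so $\sqrt\alpha\le u\,p(1-p^2)\le2u/\sqrt{27}$ still holds.

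### B. Shaking combined with a lagged response removes the two-spin couplings

During a pulse, the part of $x$ that carries the memory shrinks by the factor $r$. The two-spin force then scales as $r$ and the four-spin force as $r^3$. The two forces acquire different time courses, and a response with a lag weights them differently.

To find the weights, note that $\ell'=\ell-1/r$. Equation (3) then gives the exact identity

$$
\frac{\eta}{r}\,dt=-\gamma\ell F\,dt-d(\tau\ell\eta)+\ell\sqrt{2T_a/N}\,dw_a . \tag{8}
$$

The deterministic velocity of $s$ is $\Pi(gF+\eta)/r$. Up to a total differential and noise, it therefore equals $h\,\Pi F$.

Introduce the centered symmetric tensor $A=\sum_\mu\big(e_\mu^{\otimes4}-\mathbb E\,e_\mu^{\otimes4}\big)$. Then

$$
\sum_\mu(e_\mu\cdot x)^3e_\mu=A[x,x,x,\cdot]+3PN^{-2}|x|^2x , \tag{9}
$$

and $\Pi$ removes the last term. Odd powers of $n$ average to zero, and $\langle hrn^2\rangle=c_2-c_4$. The averaged velocity is therefore

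$$
V(s)=\langle h\,\Pi F(rs+nz)\rangle=\Pi\Big\{c_2Js+uc_4A[s,s,s,\cdot]+3u(c_2-c_4)A[s,z,z,\cdot]\Big\}. \tag{10}
$$

The last term is small because $z$ is nearly orthogonal to every pattern. The drive thus multiplies the two-spin couplings by $c_2$ and the four-spin couplings by $c_4$. A selective protocol removes $J$ altogether.

Two estimates complete the argument. SI Sec. S3 shows that the flow $\dot s=V(s)$ increases the margin of every admissible cue when $P\le cN^3$. SI Sec. S4 shows that the true dynamics follows this flow when $\tau(1+\alpha)$ and $T_{\rm eff}$ are small, uniformly in $N$.

## IV. Discussion and conclusions

The couplings of the spherical Hopfield model hold of order $N^3$ retrievable patterns. Relaxation reaches only $(4u^2/27)N$ of them, and additive noise that ignores the patterns does no better. One local feedback term in the active force, together with uniform shaking, gives access to the larger number.

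The gain has costs. The drive frequency and field amplitude are of order $1/\tau$, so in our construction they grow in proportion to $\alpha$. One parameter must be tuned to cancel $c_2$, and the proof tolerates an error $|c_2|\le c/(1+\sqrt\alpha)$. The field, like the spherical multiplier, is a global feedback. We have not optimized $c$ and $t_*$, and the values that the proof supplies are far from practical. We do not claim that the energetic cost is minimal.

Both theorems use the structure of this model. Theorem 1 relies on the crosstalk force being linear, and does not cover neurons with a nonlinear activation function. Theorem 2 needs the four-spin couplings, without which the spherical model has no retrieval phase at positive load [4]. The least dissipation needed for recall at a given load remains an open question.

---

# Supplementary Information

We use three standard facts.

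**(F1)** Let $k\le d$. All singular values of a $d\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt d$, except with probability at most $2e^{-t^2/2}$ [20]. Hence $\|W-\alpha I\|$ and $\|J\|$ are $O(1+\sqrt\alpha)$ with probability tending to one.

**(F2)** At fixed $\alpha$ the spectrum of $W$ converges to the Marchenko–Pastur law $\rho$, for which
$$\Omega\,\rho(d\Omega)=\frac1{2\pi}\sqrt{\big(4\alpha-(\Omega-1-\alpha)^2\big)_+}\;d\Omega .$$

**(F3)** An $\varepsilon$-separated subset of the unit sphere of $\mathbb R^N$ has at most $(1+2/\varepsilon)^N$ points. A maximal such subset is an $\varepsilon$-net.

## S1. Chain representation and proof of Theorem 1

**Basis.** Put $b=\sqrt\alpha$, $q_{-1}=0$ and $q_0=e_1$, and define $q_{k+1}$ by

$$
(W-1-\alpha)q_k=b\,(q_{k-1}+q_{k+1}).
$$

Let $G$ be the $P\times P$ Gram matrix of the $e_\mu$. For a polynomial $Q$ we have $e_\mu\cdot Q(W)e_1=(GQ(G))_{\mu1}$. The law of $G$ is invariant under orthogonal conjugation, and its norm is bounded by (F1). Concentration on the sphere therefore gives, in probability,

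$$
\max_{\mu\ne1}|e_\mu\cdot Q(W)e_1|\to0,\qquad e_1\cdot Q(W)e_1\to\lim\frac{\operatorname{tr}GQ(G)}{P}=\frac1\alpha\int Q(\Omega)\,\Omega\,\rho(d\Omega).
$$

By (F2) the last measure is a semicircle law, and our recursion generates its orthonormal polynomials. Thus $q_j\cdot q_k\to\delta_{jk}$ and $\max_{\mu\neq1}|e_\mu\cdot q_k|\to0$.

Each $q_k$ is a function of the patterns with a rotation-invariant law. Its product with any independent unit vector therefore tends to zero, and so does $\int_0^{t_1}|q_k\cdot\eta|\,dt$.

**Limit equation.** Set $y_k=q_k\cdot x$ and take the product of Eq. (2) with $q_k$. The terms are handled as follows.

- Since $\|\operatorname{diag}W-\alpha I\|\to0$, we have $Jq_k=q_k+b(q_{k-1}+q_{k+1})+o(1)$.
- The quartic terms with $\mu\ne1$ sum to at most $u\|W\|^{3/2}\max_{\mu\ne1}|e_\mu\cdot q_k|=o(1)$, uniformly in $x$.
- The force is bounded, so the constraints give $|\lambda|+|B|\le C(1+|\eta|)$. The terms in $\eta$ and $Bz$ vanish after integration in time.
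- The thermal term has quadratic variation $O(1/N)$.

The $y_k$ are therefore tight in $C[0,t_1]$, and $\lambda$ is bounded in probability in $L^2$. Every subsequential limit, with $\lambda$ converging weakly, solves Eq. (6) with $y_k(0)=y_0(0)\delta_{k0}$. The bound $\sum y_k^2\le1$ is Bessel's inequality.

It suffices to bound every such solution. If $y_0(0)=0$ the solution vanishes, and by symmetry we may assume $y_0(0)>0$. The vector $Y=y\exp\int_0^t(\lambda-g)$ solves

$$
\dot Y_k=g\big[b(Y_{k-1}+Y_{k+1})+f(t)\,Y_0\,\delta_{k0}\big], \tag{S1}
$$

with $f=uy_0^2\le uY_0^2/|Y|^2$.

**Lemma S1.** *Let $Y$ and $\bar Y$ be square-summable solutions of Eq. (S1), with bounded potentials $0\le f\le\bar f$ on $[0,t]$. Suppose $\bar Y_k(0)=\delta_{k0}$, $Y_k(0)\ge0$ and $Y_0(0)>0$. Then $Y_0/|Y|\le\bar Y_0/|\bar Y|$ at time $t$.*

*Proof.* The generator in Eq. (S1) is bounded and has nonnegative entries. By the Dyson series, both solutions are nonnegative and have positive zeroth components.

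For $j<k$ let $D_{jk}=\bar Y_jY_k-\bar Y_kY_j$, and note that $D_{kk}=D_{-1,k}=0$. Differentiating gives

$$
\dot D_{jk}=gb\,(D_{j-1,k}+D_{j+1,k}+D_{j,k-1}+D_{j,k+1})+g\,\delta_{j0}\big[\bar fD_{0k}+(\bar f-f)\bar Y_kY_0\big].
$$

The coefficients, the source and the initial data are all nonnegative, so $D_{jk}\ge0$. Taking $j=0$ gives $Y_k/Y_0\ge\bar Y_k/\bar Y_0\ge0$. Square and sum over $k$. ∎

**Comparison.** For $u'\ge u$, let $\bar Y$ solve Eq. (S1) with $\bar f=u'\bar Y_0^2/|\bar Y|^2$ and $\bar Y_k(0)=\delta_{k0}$. If $u'>u$, then $f<\bar f$ initially. At a first time of equality, Lemma S1 would give $f\le(u/u')\bar f<\bar f$, a contradiction. Hence

$$
y_0\le Y_0/|Y|\le\bar Y_0/|\bar Y| \tag{S2}
$$

at all times. By continuity in $u'$, this also holds for $u'=u$.

For $u'=u$, and in the time variable $\int g$, the vector $\bar y=\bar Y/|\bar Y|$ follows gradient ascent on the unit sphere of

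$$
E(\bar y)=b\sum_k\bar y_k\bar y_{k+1}+\frac u4\,\bar y_0^4 .
$$

The vector $\sum_{k\le K}\bar y_kq_k$ solves the noiseless, undriven $N$-spin equation up to an error that vanishes as $N\to\infty$ and then $K\to\infty$. On bounded sets, $F$ has a Lipschitz constant independent of $N$. Gronwall's inequality therefore identifies $\bar y_0$ with $\bar m$. This proves the first claim of the theorem.

**Long times.** The function $E$ is bounded, $\dot E=|\dot{\bar y}|^2$, and $\dot{\bar y}$ is uniformly continuous. Hence $\dot{\bar y}\to0$.

Suppose that $\bar m(t_j)\to m>0$ along some sequence $t_j\to\infty$. A weak limit point $y$ of $\bar y(t_j)$ has $|y|\le1$ and $y_0=m$. For some real $\omega$ it satisfies

$$
b(y_{k-1}+y_{k+1})+um^3\delta_{k0}=\omega y_k .
$$

The equations for $k\ge1$, with square summability, force $y_k=mp^k$, where $p$ is real, $0<|p|<1$ and $\omega=b(p+1/p)$. The equation for $k=0$ gives $um^2=b/p$, so $p>0$. Since $|y|\le1$ means $m^2\le1-p^2$, we obtain

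$$
b\le u\,p(1-p^2)\le 2u/\sqrt{27}.
$$

Thus $\bar m\to0$ whenever $\alpha>4u^2/27$.

If $\alpha\le4u^2/27$, choose $p\le1/\sqrt3$ with $b=up(1-p^2)$. Then $y_k=\sqrt{1-p^2}\,p^k$ is a nonnegative stationary solution of Eq. (6). The argument for Eq. (S2) applies to it and gives $\bar m\ge\sqrt{1-p^2}\ge\sqrt{2/3}$. ∎

## S2. Selective protocols

For **Protocol B**, $L=\pi$ and $c_2=\langle\cos2\varphi\rangle=0$. Also

$$c_4=\langle(1-n_0^2\sin^2\varphi)\cos2\varphi\rangle=n_0^2/4>0 .$$

For **Protocol A**, set $n=\tanh\theta(\varphi)$, so that $1/r=\cosh\theta$. Take $\theta=\varphi$ on $[0,5]$, $\theta=10-\varphi$ on $[5,10]$ and $\theta=0$ on $[10,L]$, and extend by $\theta(\varphi+L)=-\theta(\varphi)$. We show that this protocol is selective for all large $L$.

The choice $\gamma=1/\langle\ell r\rangle$ gives $c_2=0$. Therefore

$$
c_4=c_2-\langle hrn^2\rangle=\frac1L\int_0^{10}n^2(\gamma r\ell-1)\,d\varphi .
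$$

We have $1\le\ell\le\cosh5$ everywhere, and $\ell-1\le e^{-(L-\varphi)}\cosh5$ on $[10,L]$. Hence $\gamma=1+O(1/L)$. It suffices to bound $I=\int_0^{10}n^2(r\ell-1)\,d\varphi$ below by a positive constant.

Insert $\cosh\theta\ge e^{|\theta|}/2$ in Eq. (4), and use that $|\theta|$ decreases at most at unit rate. This gives

$$
\ell\ge\tfrac12e^\theta(5-\theta)+\tfrac14e^\theta\ \text{ on }[0,5],\qquad \ell\ge\tfrac14e^\theta\ \text{ on }[5,10].
$$

Add the two branches at equal $\theta$ and use $re^\theta=1+n$:

$$
\begin{aligned}
I&\ge\int_0^5\Big[\frac{n^2+n^3}{2}(6-\theta)-2n^2\Big]d\theta\\
&\ge\int_0^5(4-\theta)\,d\theta-6\int_0^\infty\Big[1-\frac{n^2+n^3}2\Big]d\theta .
\end{aligned}
$$

For $n=\tanh\theta$ we have $\int_0^\infty(1-n^2)\,d\theta=1$ and $\int_0^\infty(1-n^3)\,d\theta=\ln2+\frac12$. Thus

$$I\ge\tfrac{15}2-6\big(\tfrac34+\tfrac12\ln2\big)=3(1-\ln2)>0 .\qquad∎$$

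## S3. Crosstalk and retrieval in the averaged flow

Let $\|A\|$ be the supremum of $|A[v_1,v_2,v_3,v_4]|$ over unit vectors. Its order of magnitude is known [22]. We need a finer bound, which we obtain by the standard device of separating large and small projections [21].

**Lemma S2.** *For every $\varepsilon>0$ there is $c>0$ such that, if $2\le P\le cN^3$, the following hold with probability tending to one.*

*(a) $\max_{\mu,\nu}|e_\mu\cdot e_\nu-\delta_{\mu\nu}|=o(1)$, $\max_\mu|e_\mu\cdot z|=o(1)$ and $\|A\|\le2$.*

*(b) For all $\nu$ and all unit vectors $v_1,\dots,v_4$,*

$$
\Big|A[v_1,v_2,v_3,v_4]-\prod_{j}(e_\nu\cdot v_j)\Big|\le M_\nu(v_1)M_\nu(v_2)\Big[1-\frac{(e_\nu\cdot v_3)^2+(e_\nu\cdot v_4)^2}{2}\Big]+\varepsilon . \tag{S3}
$$

*Proof.* There are $\exp O(N^{3/4}\log N)$ sets $S$ of at most $5N^{3/4}$ patterns. Apply (F1) to each with $t=N^{2/5}$. By a union bound, all their Gram matrices are within $o(1)$ of the identity in operator norm. This gives the first claim in (a), and

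$$
\sum_{\mu\in S}(e_\mu\cdot v)^2\le1+o(1)\qquad\text{for all such }S\text{ and all unit }v. \tag{S4}
$$

It follows that, for any unit $v$, fewer than $N^{3/4}$ indices have $|e_\mu\cdot v|>N^{-1/3}$. The claim about $z$ is a Gaussian tail bound.

Fix unit vectors $v_1,\dots,v_4$ and put $X_\mu=\prod_j(e_\mu\cdot v_j)$. Let $S$ be the set of $\mu$ with $\max_j|e_\mu\cdot v_j|>N^{-1/3}$, so that $|S|\le4N^{3/4}$ on the event (S4). Let $X_\mu'=X_\mu\mathbf 1_{\mu\notin S}$.

The $X'_\mu$ are independent and bounded by $N^{-4/3}$. Hölder's inequality gives $\mathbb EX_\mu^2\le105N^{-4}$. For fixed $\varepsilon'>0$ and large $N$, Bernstein's inequality yields

$$
\Pr\Big[\Big|\sum_\mu(X'_\mu-\mathbb EX_\mu')\Big|>\varepsilon'\Big]\le2\exp\Big(-\frac{\varepsilon'^2N}{300\,c}\Big).
$$

By Cauchy–Schwarz and the Gaussian tail bound, $P\,|\mathbb E(X_1-X_1')|=o(1)$.

Choose $c$ so small that the Bernstein bound can be summed over the $(1+2/\varepsilon')^{4N}$ quadruples from an $\varepsilon'$-net. For all these quadruples,

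$$
\Big|A[v_1,v_2,v_3,v_4]-\sum_{\mu\in S}X_\mu\Big|\le2\varepsilon' .
$$

By Eq. (S4), $\sum_{S}|X_\mu|\le1+o(1)$. Multilinearity then gives $\|A\|\le(1+3\varepsilon')/(1-4\varepsilon')$, which is at most $2$ for small $\varepsilon'$.

If $\nu\notin S$, adding it to $S$ changes the sum by at most $N^{-4/3}$. For the other terms,

$$
\sum_{\mu\in S\setminus\{\nu\}}|X_\mu|\le M_\nu(v_1)M_\nu(v_2)\sum_{\mu\in S\setminus\{\nu\}}\frac{(e_\mu\cdot v_3)^2+(e_\mu\cdot v_4)^2}2 .
$$

Applying Eq. (S4) to $S\cup\{\nu\}$ proves Eq. (S3) on the net, with error $3\varepsilon'$. Both sides of Eq. (S3) are Lipschitz in each $v_j$ with an absolute constant. Taking $\varepsilon'$ to be a small multiple of $\varepsilon$ extends the bound to all unit vectors. ∎

**Lemma S3.** *For a selective protocol put $\kappa=uc_4$ and $t_*=32/(\kappa\delta^4)$. Let $\varepsilon$ be small enough, depending on $\delta$, and let $N$ be large. On the event of Lemma S2, every solution of $\dot s=V(s)$ with $\Delta_\nu(s(0))\ge\delta$ has $\Delta_\nu(s(t))\ge1-\delta/2$ for all $t\ge t_*$.*

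*Proof.* Write $m_\mu=e_\mu\cdot s$, $m=m_\nu$, $M=M_\nu(s)$ and $a=A[s,s,s,s]$. Apply Eq. (S3) three times: with $v_1=z$; with $v_1=e_\mu/|e_\mu|$ and index $\mu$; and with all $v_j=s$. This gives

$$
\|A[z,\cdot,\cdot,\cdot]\|=O(\varepsilon),\qquad A[e_\mu,s,s,s]=m_\mu^3+O(\varepsilon),\qquad a\le m^4+M^2(1-m^2)+\varepsilon .
$$

Equation (10) with $c_2=0$ now gives, uniformly in $\mu$,

$$
\dot m_\mu=\kappa\big[m_\mu(m_\mu^2-a)+O(\varepsilon)\big].
$$

The function $M$ is a maximum of finitely many smooth functions $\pm m_\mu$, so it obeys the same equation at almost every time. For $\Delta=m-M\in(0,1)$,

$$
\begin{aligned}
\dot\Delta/\kappa&=\Delta\,(m^2+mM+M^2-a)+O(\varepsilon)\\
&\ge\Delta\big[m^2(1-m^2)+mM\big]-O(\varepsilon)\\
&\ge\Delta\, m^2(1-m+M)-O(\varepsilon)\\
&\ge\Delta^3(1-\Delta)-O(\varepsilon).
\end{aligned}
$$

Here we used $\Delta\le m\le1+o(1)$. For $\delta/2\le\Delta\le1-\delta/2$, the main term is at least $\delta^4/16$. Choose $\varepsilon$ so that the error is at most $\delta^4/32$. Then $\dot\Delta\ge1/t_*$ throughout this range, which proves the lemma. ∎

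## S4. Averaging and proof of Theorem 2

Fix $t_*$ and $\varepsilon$ as in Lemma S3, and take $c\le1$ small enough for Lemma S2. The conditions (5) imply $P\le cN^3$. We work on the events of Lemma S2 and (F1). Constants $C$ may depend on $u$, $\delta$ and the protocol, but not on $N$, $P$, $\tau$, the temperatures or $c$.

Put $\Lambda=1+\sqrt\alpha$. Then $\tau\Lambda^2\le4c$. Since $\alpha\le N^2$, we also have $P/N^2\le\Lambda$. By Eq. (9), $F$ and its first two derivatives are bounded in operator norm by $C\Lambda$ on the unit ball. In contrast, $V$ has Lipschitz constant at most $C$, because $c_2=0$ and $\|A\|\le2$.

**A martingale bound.** Let $Z$ be a continuous martingale in $\mathbb R^N$ that starts from zero. Suppose that, on some time interval, $v\cdot Z$ has quadratic variation at most $\beta^2/N$ for every unit $v$. The exponential martingale inequality on a $\frac12$-net gives

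$$
\Pr\big[\sup|Z|>5\beta\big]\le5^Ne^{-25N/8}\le e^{-N}. \tag{S5}
$$

**Size of the active force.** Solving Eq. (3) gives $\eta=\eta_1+\zeta$. The response part satisfies $|\eta_1|\le|\gamma|\sup|F|\le C\Lambda$, and $\zeta$ is an Ornstein–Uhlenbeck process. For $k\tau\le t\le(k+1)\tau$,

$$
|\zeta(t)|\le\Big|\frac{\sqrt{2T_a/N}}{\tau}\int_0^te^{t'/\tau-k}\,dw_a(t')\Big| .
$$

Equation (S5) applies with $\beta^2=e^2T_a/\tau$. Since $\tau\ge N^{-2}$, at most $CN^2e^{N/2}$ values of $k$ are needed to reach time $e^{N/2}+2t_*$. Except with probability $CN^2e^{-N/2}$, we therefore have

$$
\tau(\Lambda+|\eta|)^2\le Cc \tag{S6}
$$

up to that time. Below, all processes are stopped if Eq. (S6) fails.

**Removing the oscillations.** Substitute $x=rs+nz$ in Eq. (2) and apply $\Pi$. The remaining components of $ds$ are fixed by $z\cdot s=0$ and $|s|=1$. This gives

$$
ds=\frac1r\Pi(gF+\eta)\,dt-\frac{T_p(N-2)}{Nr^2}\,s\,dt+\frac1r\sqrt{\frac{2T_p}N}\,\Pi\,dw_p .
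$$

The drift is at most $C(\Lambda+|\eta|)$, and the noise covariance has trace at most $CT_p\,dt$.

Define

$$
U(\varphi,s)=\int_0^\varphi\big[h\,\Pi F(rs+nz)-V(s)\big]d\varphi',\qquad \Theta=\tau\big[\ell\,\Pi\eta-U(t/\tau,s)\big],
$$

where $s$ is held fixed in the integral. The integrand has zero mean, so $U$ is periodic in $\varphi$. Hence $\Theta$ and its first two derivatives in $s$ are bounded by $C\tau(\Lambda+|\eta|)$. This is at most $Cc$, by Eq. (S6) and $\tau\le c$.

Apply Itô's formula to $s+\Theta$. The contributions are as follows.

- By Eq. (8), the term $\Pi\,d(\tau\ell\eta)$ replaces the drift $\Pi(gF+\eta)/r$ by $h\,\Pi F$. It also adds the noise $\ell\sqrt{2T_a/N}\,\Pi\,dw_a$.
- The explicit time derivative of $-\tau U$ replaces $h\,\Pi F$ by $V$.
- The dependence of $\Theta$ on $s$ contributes a drift of size at most $C\tau(\Lambda+|\eta|)^2$, including the second-order Itô term.
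- There is no second-order term in $\eta$, because $\Theta$ is linear in $\eta$. There is no cross term, because $w_p$ and $w_a$ are independent.

Therefore

$$
d(s+\Theta)=V(s)\,dt+\mathcal R\,dt+dZ,\qquad|\mathcal R|\le C\big[T_{\rm eff}+\tau(\Lambda+|\eta|)^2\big]\le Cc, \tag{S7}
$$

where $Z$ is a martingale. For every unit $v$, the quadratic variation of $v\cdot Z$ grows at a rate at most $CT_{\rm eff}/N$.

**Iteration.** Apply Eq. (S5) to the increments of $Z$ on each window $[jt_*,(j+2)t_*]$ with $jt_*\le e^{N/2}$. Except with probability $Ce^{-N/2}$, they are all bounded by $C\sqrt c$. On each window, Eq. (S7) then gives

$$
\Big|s(t)-s(jt_*)-\int_{jt_*}^tV(s)\,dt'\Big|\le C\sqrt c .
$$

By Gronwall's inequality, $s$ stays within $C\sqrt c$ of the averaged trajectory started from $s(jt_*)$. The margin is $3$-Lipschitz, so for small $c$ the two margins differ by at most $\delta/2$.

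By Lemma S3, if $\Delta_\nu(s(jt_*))\ge\delta$, then $\Delta_\nu(s(t))\ge1-\delta$ on $[(j+1)t_*,(j+2)t_*]$. Since $1-\delta>\delta$, induction on $j$ covers $[t_*,e^{N/2}]$. The total failure probability is at most $CN^2e^{-N/2}$, which is below $e^{-N/3}$ for large $N$. No constant depends on $\nu$ or on the cue. ∎

If $c_2$ is not exactly zero but $|c_2|\Lambda\le c$, the terms proportional to $c_2$ in Eq. (10) can be absorbed into $\mathcal R$. This gives the tolerance quoted in Section IV.

## S5. Counting bound and proof of Proposition 3

Fix one of the $2^{\mathcal B}$ maps. Call a unit vector $e$ *good* if every cue within $1/4$ of $e$ is sent to within $1/100$ of $e$. Two good vectors within $1/4$ of each other are within $1/50$ of each other, as one sees by using either as the cue.

By (F3), the good set is therefore covered by $9^N$ caps of radius $1/50$. Its normalized area is at most $9^N50^{-(N-1)}$, which is at most $2^{-N}$ for $N\ge4$.

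The normalized patterns are independent and uniform on the sphere, so all of them are good with probability at most $2^{-NP}$. A union bound over the maps gives $\frac12\le2^{\mathcal B-NP}$, that is, $P\le(\mathcal B+1)/N$. ∎

Finally, rounding every entry of $J$ and of $\sum_\mu e_\mu^{\otimes4}$ to a multiple of $N^{-3}$ uses $O(\log N)$ bits per entry. It changes $J$ and $A$ by $O(1/N)$ in norm, so the estimates of Secs. S3 and S4 are unaffected.
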